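# Exact Krylov complexity on the Coulomb branch of $\mathcal N=4$ SYM

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Krylov (spread) complexity on the Coulomb branch of planar, strongly coupled $\mathcal N=4$ SYM from the two-point function, without assuming the momentum–complexity relation. For heavy operators with a smooth discrete spectrum, we prove that the complexity is determined at all times by a constrained Coulomb gas. On the Coulomb branch it has the period of the dual geodesic, and we solve the gas explicitly for any value of the $SO(2)$ charge. For a neutral probe the proper momentum gives the exact large-dimension answer up to a critical time, at which a Douglas–Kazakov transition takes place. Afterwards it fails, and it overestimates the amplitude by a factor that tends to two as the cutoff is removed. Probes that fall into the curvature singularity continue to oscillate. We also obtain a two-sided bound that holds at every operator dimension and at all times.

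## 1 Introduction

Krylov, or spread, complexity measures how far a state has moved along the chain that the Lanczos algorithm builds from it [1]. For a heavy operator in a two-dimensional CFT, its growth rate equals the proper radial momentum of a particle falling in AdS [2],

$$\dot C(t)=-\alpha\,P_{\bar\rho}(t),\tag{1.1}$$

with $\alpha$ a constant set by the UV regulator. This relation has been adopted as a prescription in gapped backgrounds, where it predicts oscillations [3, 4]. Routhian [6, 7] and covariant [8] versions have been proposed for probes that also move in the internal space.

Zoakos applied (1.1) to the Coulomb branch of $\mathcal N=4$ SYM with scale $\ell$ [5]. A neutral geodesic that avoids the singularity gave $C\propto 1-|\cos\ell t|$, while geodesics that reach it gave a divergent momentum and no oscillations. A single-glueball model reproduced the frequency, and the amplitude was left as an open problem.

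Direct tests of (1.1) have relied on spacetime symmetry. Li and Tian derived it by quantizing the probe in AdS, and asked what replaces it when $SL(2,\mathbb R)$ is absent [9]. With Qian they showed that it fails for generic initial data in global $AdS_3$ [10]. In a gapped theory a test requires all the glueball masses and residues, as stressed in [4]. To our knowledge it has not been carried out.

In this paper we carry it out, for states $e^{-\epsilon H}\mathcal O|0\rangle$ created by Kaluza–Klein operators of dimension $\Delta$ and fixed spatial momentum. We first show that $\lim_{\Delta\to\infty}C(t)/\Delta$ is the charge that a constrained Coulomb gas must carry for its density at the energy of the probe to equal $t/\pi$. For the neutral trajectory of [5], with $g=e^{-2\ell\epsilon}$, this gives

$$\lim_{\Delta\to\infty}\frac{C(t)}{\Delta}=\frac1{\sinh^2\ell\epsilon}\times\begin{cases}1-|\cos\ell t| , & |\cos\ell t|\ge \frac{1+g}{2},\\[6pt] \dfrac{\sin^2\ell t-\frac14(1-g)^2}{1+g}, & |\cos\ell t|\le \frac{1+g}{2}.\end{cases}\tag{1.2}$$

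The first line is the prediction of [5], and the second corrects it. We then treat rotating probes, probes that hit the singularity, and finite $\Delta$.

Several of the tools are known. Krylov bases are orthogonal polynomials [11], and their large-$N$ limit has been linked to matrix models [12]. The constrained Coulomb gas for discrete orthogonal polynomials is due to Rakhmanov [14]; see also [15, 16]. The closest result we know of is [13]. There the late-time growth for a fixed band spectrum is obtained by assigning to each energy the degree $t/\pi$ divided by the equilibrium density. Our relation is the analogue for a discrete spectrum in an external potential, at finite time. The upper constraint on the density is what produces the oscillations.

The paper is organized as follows. Section 2 presents the background and the spectral measure, and section 3 identifies the dual geodesics. The general result is derived in subsection 4.1 and applied to the two trajectories of [5] in subsections 4.2 and 4.3. Subsection 4.4 deals with finite $\Delta$, and section 5 concludes.

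## 2 The type-IIB background

The metric of D3-branes distributed on a three-sphere [18–20] is, in the coordinates of [5],

$$ds^2=\frac{\zeta}{z^2}\Big[-dt^2+d\vec x^{\,2}+\frac{dz^2}{\lambda^6}\Big]+\zeta\,d\theta^2+\frac1\zeta\Big[\cos^2\theta\,d\Omega_3^2+\lambda^6\sin^2\theta\,d\phi_3^2\Big],\tag{2.1}$$

with $\zeta^2=1-\ell^2z^2\cos^2\theta$, $\lambda^6=1-\ell^2z^2$ and $0<z\le1/\ell$. The curvature singularity lies at $z=1/\ell$, $\theta=0$. We work throughout in the planar supergravity limit.

Dilaton fluctuations obey $\Box\varphi=0$. This equation is known to separate [19, 20], and we repeat the solution because we need the residues. Using $\sqrt{-G}\propto\zeta z^{-5}\cos^3\theta\sin\theta$ one finds

$$\zeta\,\Box=z^2\partial_\mu\partial^\mu+z^5\partial_z\,z^{-3}\lambda^6\,\partial_z+\nabla^2_{S^5}-\ell^2z^2\nabla^2_{S^3}+\frac{\ell^2z^2}{\lambda^6}\,\partial_{\phi_3}^2 ,\tag{2.2}$$

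where both spheres are round. Take an $S^5$ harmonic of level $k$, with $S^3$ angular momentum $J$ and $\phi_3$ charge $m\ge0$, so that $J+m\le k$. Set $\Delta=k+4$ and $\nu=\Delta-2$. At energy $E$ and momentum $\vec p$ the radial equation is

$$z^3\big(z^{-3}\lambda^6\mathcal R'\big)'+\Big[E^2-p^2+\ell^2J(J+2)-\frac{\ell^2m^2}{\lambda^6}-\frac{k(k+4)}{z^2}\Big]\mathcal R=0 .\tag{2.3}$$

The points with $z=1/\ell$ and $\theta\neq0$ are regular, so smoothness there fixes the IR boundary condition. With $X=\ell^2z^2$, the normalizable solutions are

$$\mathcal R_j=X^{\Delta/2}(1-X)^{m/2}P_j^{(\nu,m)}(1-2X),\qquad E_j^2=p^2+\ell^2\big[(2j+\nu+m+1)^2-(J+1)^2\big],\tag{2.4}$$

for $j=0,1,\dots$. The radial norm is $\int dz\,z^{-3}\mathcal R_j^2$, which is proportional to the Jacobi norm

$$\frac{(j+\nu)!\,(j+m)!}{(2j+\nu+m+1)\,j!\,(j+\nu+m)!}.$$

Let $\mathcal O$ be the coefficient of $z^\Delta$ in this harmonic. In the UV it is the operator $\mathrm{Tr}\,F^2\Phi^k+\dots$. Its amplitude to create level $j$ is $P_j^{(\nu,m)}(1)=\binom{j+\nu}{j}$, divided by the square root of $2E_j$ times the norm. The state $e^{-\epsilon H}\mathcal O_{\vec p}|0\rangle$ therefore has the spectral weights

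$$w_j\propto\frac{2j+\nu+m+1}{E_j}\,(j+1)_\nu\,(j+m+1)_\nu\;e^{-2\epsilon E_j},\qquad\sum_jw_j=1,\tag{2.5}$$

where $(a)_\nu=a(a+1)\cdots(a+\nu-1)$. At the special momentum $|\vec p|=\ell(J+1)$ the levels are equally spaced:

$$E_j=\ell\,(2j+\nu+m+1),\qquad w_j\propto(j+1)_\nu(j+m+1)_\nu\,q^j,\qquad q=g^2=e^{-4\ell\epsilon}.\tag{2.6}$$

## 3 Geodesic motion

We take $\nu\to\infty$ at fixed $\epsilon$ and $\ell$, keeping fixed

$$x=\frac j\nu,\qquad\omega=\frac E\nu,\qquad\eta=\frac m\nu\in[0,1],\qquad\kappa=\frac{p^2/\ell^2-(J+1)^2}{\nu^2}.\tag{3.1}$$

Then $\omega=\ell\sqrt{\chi^2+\kappa}$ with $\chi=2x+1+\eta$. Stirling's formula gives $w_j=e^{-\nu V(\omega)+o(\nu)}$. The level density $\sigma=dx/d\omega$ and the potential $V$ are given by

$$\sigma=\frac{\omega}{2\ell^2\chi},\qquad V'(\omega)=2\epsilon-2\tau(\omega),\qquad\tau(\omega)=\frac\sigma2\,\log\frac{(x+1)(x+1+\eta)}{x(x+\eta)} .\tag{3.2}$$

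For $\kappa\ge0$ the function $\tau$ decreases strictly from $\infty$ to $0$, so $V$ has a unique nondegenerate minimum $\bar\omega$. For $\kappa<0$ we take $\ell\epsilon$ small. Since $\tau\simeq1/\omega$ at large $\omega$, the global minimum is again unique and nondegenerate, with $\bar\omega\simeq1/\epsilon$. The state is a wave packet of energy $\nu\bar\omega$, and $V(\bar\omega)=0$ by normalization.

The eikonal limit of (2.3) describes a ten-dimensional null geodesic, with radial motion

$$\dot X^2=\frac{4\ell^4}{\omega^2}\Big[(1-X)(\chi^2X-1)-\eta^2X\Big].\tag{3.3}$$

This is a harmonic oscillation between the two roots $X_\pm$ of the bracket, with period $\pi\omega/(\ell^2\chi)=2\pi\sigma$. The Euclidean time needed to travel from the boundary to $X_-$ is

$$\frac{\omega}{2\ell^2\chi}\log\frac{\sqrt{X_+}+\sqrt{X_-}}{\sqrt{X_+}-\sqrt{X_-}}=\tau(\omega),$$

where we used $\chi^2(\sqrt{X_+}\pm\sqrt{X_-})^2=(\chi\pm1)^2-\eta^2$. Both functions in (3.2) are thus travel times of geodesics.

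### 3.1 Trajectory with $\theta=\pi/2$

For $\kappa=0$, which includes $J=p=0$, equation (3.3) reads

$$\dot z^2=\lambda^6\Big[1-\frac1{\omega^2z^2}-\frac{\ell^2\eta^2}{\omega^2\lambda^6}\Big].$$

This is exactly the radial equation of the massive probe at $\theta=\pi/2$ in [5], whose energy $\mathcal H$ and angular momentum $L_\phi$ are identified through

$$\bar\omega=\frac{\mathcal H}{\sqrt{1+L_\phi^2}},\qquad\eta=\frac{L_\phi}{\sqrt{1+L_\phi^2}} .\tag{3.4}$$

The rest mass of that probe is supplied here by motion on the five-sphere. For $\eta=0$ the condition $\tau(\bar\omega)=\epsilon$ gives $\mathcal H=\ell\coth\ell\epsilon$, and along the trajectory $\lambda^3=|\cos\ell t|/\cosh\ell\epsilon$.

The proper momentum found in [5] has $|P_{\bar\rho}|=\sqrt{\mathcal H^2z^2-1}$. Integrating (1.1) at $\eta=0$ gives

$$C_{\rm PM}(t)=\frac{\Delta}{\sinh^2\ell\epsilon}\,\big(1-|\cos\ell t|\big).\tag{3.5}$$

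Here we chose $\alpha=\Delta\ell/\sinh\ell\epsilon$, so that the $t^2$ term equals the energy variance times $t^2$, as it must. For this neutral radial motion the prescriptions of [6–8] reduce to (1.1).

### 3.2 Trajectory with $\theta=0$

For $J=k$ and $m=0$ the harmonic is proportional to $\cos^k\theta$, so the probe sits at $\theta=0$. Since $X_+=1$, it reaches the singularity once per period.

At $p=0$ we have $\kappa=-1$ and $\dot z^2=\lambda^6[1-\lambda^6/(\omega^2z^2)]$. This is the $\theta=0$ trajectory of [5] in the limit $L_\phi\to\infty$ with $\omega=\mathcal H/L_\phi$ fixed.

## 4 The Coulomb gas and complexity

In the energy representation the first $N$ Krylov vectors span the polynomials of degree less than $N$, with norm $\|f\|^2=\sum_jw_j|f(E_j)|^2$. The probability of having left the first $N$ sites is therefore an approximation error:

$$\mathcal P_N(t)=\min_{\deg f<N}\big\|e^{-iEt}-f\big\|^2,\qquad C(t)=\sum_{N\ge1}\mathcal P_N(t).\tag{4.1}$$

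### 4.1 Heavy operators

We use only the following properties of the levels $\omega_j=E_j/\nu\geq0$ and their weights. Here $c_1,c_2,K$ are positive constants independent of $\nu$.

* **(a)** $E_{j+1}-E_j\ge c_1$ and $w_j\le e^{\nu(K-c_2\omega_j)}$.
* **(b)** Uniformly for bounded $x=j/\nu$, we have $\omega_j\to\omega(x)$ and $-\nu^{-1}\log w_j\to V(\omega(x))$. Both limits are continuous, and $\sigma=dx/d\omega$ is bounded. The potential $V\ge0$ vanishes only at one interior point $\bar\omega$, where $V''>0$ and $\sigma>0$.
* **(c)** In a complex neighbourhood of $\bar\omega$ there are real-analytic functions $x_\nu\to x$ and $V_\nu\to V$, converging uniformly, with $x_\nu(\omega_j)=j/\nu$ and $w_j=e^{-\nu V_\nu(\omega_j)}$.

For (2.4) and (2.5) these follow from Stirling's formula and the discussion below (3.2).

Let $\rho_s$ minimize the energy

$$-\iint\log|\omega-\omega'|\,\rho(\omega)\rho(\omega')+\int V\rho,\qquad\text{subject to}\qquad0\le\rho\le\sigma,\qquad\int\rho=s .\tag{4.2}$$

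We use the standard facts [14–16] that the minimizer exists, is unique and has compact support, and that it is characterized as follows. For some constant $\gamma_s$, the continuous functions

$$\Phi_s(\omega)=\int\log|\omega-\omega'|\,\rho_s(\omega')\,d\omega'-\gamma_s,\qquad u_s=\Phi_s-\tfrac12V$$

satisfy

$$u_s\ge0\ \text{ on }\operatorname{supp}\rho_s,\qquad u_s\le0\ \text{ on }\operatorname{supp}(\sigma-\rho_s).\tag{4.3}$$

We also set $\rho_0=\Phi_0=0$. Define

$$T=2\pi\sigma(\bar\omega),\qquad t_s=\pi\rho_s(\bar\omega)\in[0,T/2],\qquad\|t\|=\min_{r\in\mathbb Z}|t-rT| .$$

**Theorem.** *Under (a)–(c), for every fixed real $t$,*

$$\lim_{\nu\to\infty}\frac{C(t)}{\nu}=s(t)\equiv\sup\{\,s\ge0:\ t_s<\|t\|\,\}<\infty,\tag{4.4}$$

*where the supremum of the empty set is zero.*

In words, one adds charge to the gas until $\pi\rho_s(\bar\omega)=\|t\|$. The proof has six steps.

**1. The density is continuous near $\bar\omega$.** Where $u_s<0$ we have $\rho_s=0$, so

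$$u_s''=-\int\frac{\rho_s(\omega')\,d\omega'}{(\omega-\omega')^2}-\frac{V''}2\le K .$$

Where $u_s>0$ we have $\rho_s=\sigma$. The same computation with $\sigma-\rho_s$, using the analyticity of $\sigma$ near $\bar\omega$, gives $u_s''\ge-K$.

Thus $|u_s|''\ge-K$ on each component of $\{u_s\ne0\}$. Since $|u_s|$ rises from zero at a left endpoint and falls to zero at a right one, $u_s'$ is bounded near $\bar\omega$. On $\{u_s=0\}$ we have $u_s'=0$ almost everywhere.

Let $G(\omega)=\int\rho_s(\omega')\,d\omega'/(\omega-\omega')$ and $W=(G-V'/2)/\sigma$. The boundary values $(u_s'-i\pi\rho_s)/\sigma$ of $W$ are bounded, so $W$ is bounded in a small upper half-disc. At almost every real point either $u_s'=0$ or $\rho_s\in\{0,\sigma\}$. Hence $\cosh W$ is real on the axis and continues analytically through it.

Now $\cos(\pi\rho_s/\sigma)$ equals $\cosh W$ truncated to $[-1,1]$, so $\rho_s$ is continuous. Since $\partial_y\Phi_s(\omega+iy)$ is $\pi$ times the Poisson integral of $\rho_s$, it follows that

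$$\Phi_s(\omega+iy)=\tfrac12V(\omega)+u_s(\omega)+|y|\,\big(t_s+o(1)\big)\qquad\text{as }\omega+iy\to\bar\omega .\tag{4.5}$$

**2. Adding charge.** Let $0\le s_1<s$ and $D=\Phi_s-\Phi_{s_1}$, which grows at infinity. At a point of the spectrum where $D<0$, either $u_s<0$ or $u_{s_1}>0$. In both cases $\rho_s\le\rho_{s_1}$ nearby.

So $D$ is superharmonic on the bounded set $\{D<0\}$ and vanishes on its boundary. By the minimum principle this set is empty. If $D(\bar\omega)=0$, Hopf's lemma gives a positive normal derivative at $\bar\omega$, and by (4.5) this derivative is $t_s-t_{s_1}$. Therefore

$$u_s(\bar\omega)>u_{s_1}(\bar\omega)\qquad\text{or}\qquad t_s>t_{s_1}.\tag{4.6}$$

Together with (4.3), this shows that $t_s$ is nondecreasing, and strictly increasing while $0<t_s<T/2$.

**3. An auxiliary polynomial.** Let $M(x)=\nu\int^{\omega(x)}\rho_s$. Mark the level $j$ when the integer part of $M$ increases between $j/\nu$ and $(j+1)/\nu$. Because $\rho_s\le\sigma$, this marks $N=\lfloor\nu s\rfloor$ levels. Marked levels lie within $o(1)$ of $\operatorname{supp}\rho_s$, and unmarked ones within $o(1)$ of $\operatorname{supp}(\sigma-\rho_s)$. Put

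$$Q(\omega)=e^{-\nu\gamma_s}\prod_{j\ \rm marked}(\omega-\omega_j).$$

The levels are at least $c_1/\nu$ apart, so Riemann sums of the logarithm converge uniformly. On bounded sets, at distance at least of order $1/\nu$ from the zeros, we get $|Q|=e^{\nu\Phi_s+o(\nu)}$. The same estimate holds for $|Q'|$ at the zeros.

The second condition in (4.3), with (a) at large $\omega$, bounds the norm of $Q$. The first condition bounds the Lagrange interpolation formula

$$f(\omega)=Q(\omega)\sum_{j\ \rm marked}\frac{f(\omega_j)}{Q'(\omega_j)(\omega-\omega_j)},$$

in which $|f(\omega_j)|\le\|f\|\,w_j^{-1/2}$. The results are

$$\|Q\|\le e^{o(\nu)},\qquad|f(\omega)|\le\|f\|\,e^{\nu\Phi_s(\omega)+o(\nu)}\quad\text{for }\deg f<N .\tag{4.7}$$

Next, let $\Gamma$ be a small contour around $\bar\omega$ whose image under $x_\nu$ is a rectangle with vertical sides at $\nu\,\mathrm{Re}\,x_\nu\in\mathbb Z+\frac12$. Its size stays fixed as $\nu\to\infty$, so the levels outside it carry exponentially small weight. Write $y=\mathrm{Im}\,\omega$. For any $b>0$, the function $\frac12V(\mathrm{Re}\,\omega)+b|y|$ is bounded away from zero on $\Gamma$.

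The probabilities $\mathcal P_N$ are even in $t$, so we may assume $t=rT+\|t\|$. The function

$$h(\omega)=\exp\big[-i\nu\big(\omega t-2\pi r\,x_\nu(\omega)\big)\big]$$

equals $e^{-iE_jt}$ at the levels. On $\Gamma$ it satisfies $|\nu^{-1}\log|h|-y\|t\||\le\delta|y|$. Here and below, $\delta$ can be made arbitrarily small by shrinking $\Gamma$.

**4. Upper bound.** Consider the polynomial of degree less than $N$

$$f(\omega)=\oint_\Gamma\frac{d\omega'}{2\pi i}\,\frac{Q(\omega')-Q(\omega)}{\omega'-\omega}\,\frac{h(\omega')}{Q(\omega')} .$$

By Cauchy's formula, at every level

$$h(\omega_j)\,\mathbf 1_{\omega_j\text{ inside }\Gamma}-f(\omega_j)=Q(\omega_j)\oint_\Gamma\frac{d\omega'}{2\pi i}\,\frac{h(\omega')}{Q(\omega')(\omega'-\omega_j)} .$$

By (4.7), the norm of the right-hand side is at most $e^{o(\nu)}\max_\Gamma|h/Q|$. By (4.5),

$$\nu^{-1}\log|h/Q|\le-\tfrac12V-u_s-(t_s-\|t\|-\delta)|y|+o(1),$$

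with $V$ and $u_s$ evaluated at $\mathrm{Re}\,\omega$.

If $t_s>\|t\|$, then $\rho_s>0$ and hence $u_s\ge0$ near $\bar\omega$, so the exponent is negative on $\Gamma$. It is also negative if $u_s(\bar\omega)>0$ and $\Gamma$ is small. In either case $\mathcal P_N\to0$.

**5. Lower bound.** Suppose $t_s<\|t\|$. Then $\rho_s<\sigma$ and hence $u_s\le0$ near $\bar\omega$. For a polynomial $f$ of degree less than $N$ and unit norm,

$$\sum_{\omega_j\text{ inside }\Gamma}w_j\,f(\omega_j)\,e^{-iE_jt}=\oint_\Gamma\frac{\nu\,x_\nu'\;e^{-\nu V_\nu}f\,h}{1-e^{-2\pi i\nu x_\nu}}\;d\omega .$$

The ratio of $h$ to the denominator decays at the rate $\nu\|t\|$ below the axis, and at the rate $\nu(T-\|t\|)\ge\nu\|t\|$ above it, up to $\nu\delta$. Also $\mathrm{Re}\,V(\omega)=V(\mathrm{Re}\,\omega)+O(y^2)$. By (4.5) and (4.7), the integrand is at most

$$\exp\Big\{\nu\big[-\tfrac12V-(\|t\|-t_s-\delta)|y|\big]+o(\nu)\Big\},$$

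which is exponentially small. The levels outside $\Gamma$ contribute an exponentially small amount by the Cauchy–Schwarz inequality. The evolved state is thus asymptotically orthogonal to the first $N$ Krylov vectors, and $\mathcal P_N\to1$.

**6. The tail.** Put $a=c_2/2$ and $v=it/(a+it)$, so that $|v|<1$. The Laguerre generating function gives

$$e^{-iEt}=(1-v)\sum_nv^nL_n(aE),\qquad|L_n(aE)|\le e^{aE/2}.$$

Truncating the series and using (a), we find $\mathcal P_N\le K_t\,e^{K'\nu}|v|^{2N}$ for all $N$, with $K_t$ and $K'$ independent of $N$ and $\nu$. Together with step 5, this shows that $s(t)$ is finite.

We can now conclude. For $s<s(t)$, step 5 gives $\mathcal P_{\lfloor\nu s\rfloor}\to1$. For $s>s(t)$, choose $s_1\in(s(t),s)$ if $\|t\|>0$, and $s_1=0$ otherwise. Then $t_{s_1}\ge\|t\|$ and $u_{s_1}(\bar\omega)\ge0$, so (4.6) and step 4 give $\mathcal P_{\lfloor\nu s\rfloor}\to0$. Dominated convergence in (4.1), justified by step 6, yields (4.4). $\blacksquare$

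For small $s$ the constraint is inactive and $\rho_s$ is close to a semicircle, so $t_s\simeq\sqrt{V''(\bar\omega)\,s}$. Hence $s(t)$ vanishes only at multiples of $T$. It rises monotonically on $[0,T/2]$ and retraces its path on $[T/2,T]$. By section 3, $T$ is the period of the dual geodesic.

### 4.2 Trajectory with $\theta=\pi/2$

For $\kappa=0$ the energy is linear in $x$ and $T=\pi/\ell$. We use $x$ as the variable, so that the density $\varrho$ obeys $0\le\varrho\le1$ and $2\ell t_s=\pi\varrho(\bar x)$. The potential satisfies

$$\frac{dV}{dx}=\log\frac AB,\qquad A=x(x+\eta),\qquad B=q\,(x+1)(x+1+\eta),$$

and $\bar x$ is the positive root of $A=B$.

As usual for discrete gases [21], we look for the resolvent in the form $G=-\log Y$, where

$$AY+B/Y=R,\qquad R=A+B-(1-q)\,s\,x+\text{const}.\tag{4.8}$$

The linear term ensures that $Y=1-s/x+\dots$ at infinity. We now construct a solution and verify (4.3).

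Let $0\le\eta<1$. On $-1<c<-\eta$, the function $\xi=\sqrt{B(c)/A(c)}$ increases from $0$ to $\infty$. For $\xi>1$ take

$$R(x)=\xi A(x)+\frac{B(x)}\xi-\frac{(\xi-1)(\xi-q)}{\xi}\,(x-c)^2 .\tag{4.9}$$

This has the form (4.8), and its discriminant has a double zero at $c$:

$$R^2-4AB=(1-q)^2(x-c)^2(x-x_-)(x-x_+).$$

We have $R<2\sqrt{AB}$ at the positive root of $\xi^2A=B$, and $R>2\sqrt{AB}$ at large $x$. The discriminant is therefore negative somewhere on $x>0$. It is nonnegative at $x=0$, so $0\le x_-<x_+$. The branch that tends to $1$ at infinity is

$$Y=\frac{R+(1-q)(x-c)\sqrt{(x-x_-)(x-x_+)}}{2A}.\tag{4.10}$$

Outside $[x_-,x_+]$, $R$ cannot vanish where $AB>0$. It is positive at $-\infty$ and at $c$, and hence at $x=-1-\eta,\,-1,\,-\eta$. The square root is negative for $x<x_-$, so $Y$ is finite and nonzero at these three points. It follows that $Y$ has no zeros or poles away from $[0,x_+]$.

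Just above the real axis, $\arg Y=\pi\varrho$, where:

* $\varrho=0$ for $x<0$ and for $x>x_+$;
* $\cos\pi\varrho=R/(2\sqrt{AB})$ on the band $[x_-,x_+]$;
* on $(0,x_-)$, $\varrho=0$ if $R>0$ there, and $\varrho=1$ if $R<0$, in which case $Y$ has a simple pole at the origin.

So $-\log Y$ is the resolvent of an admissible density of mass $s$. The derivative $u_s'=-\log\big(|Y|\sqrt{A/B}\big)$ vanishes on the band, is negative for $x>x_+$, and has the sign of $R$ on $(0,x_-)$. This gives (4.3), so $\varrho$ is the minimizer.

We read off $s$ from the slope of $A+B-R$ at $c$, and $t$ from $\cos2\ell t=R(\bar x)/2A(\bar x)$. The result is

$$\lim\frac{C}{\Delta}=\frac{\xi-1}{1-q}\left[\frac{B'(c)}{\xi}-A'(c)\right],\qquad\sin^2\ell t=\frac{\xi-1}{4\xi}\left[(\xi-q)\frac{(\bar x-c)^2}{A(\bar x)}-\xi+1\right].\tag{4.11}$$

For $0<\eta<1$ the first expression takes all positive values as $\xi$ runs from $1$ to $\infty$. Equation (4.11), followed from $\xi=1$ until $\sin^2\ell t=1$, is then the complete answer for the rotating probe. It starts quadratically in $t$, whereas the momentum of [5] is nonzero at $t=0$ when $L_\phi\ne0$. The endpoint $\eta=1$ is given in subsection 4.4.

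**The neutral probe.** For $\eta=0$ we have $\bar x=g/(1-g)$ and $c=-g/(\xi+g)$, and

$$s=\frac{2g(\xi-1)}{(1-g)(\xi+g)},\qquad R=\Big[(1+g)x+g-\tfrac12(1-g)s\Big]^2-2g\,x(x+1).$$

Using $g\,\bar x(\bar x+1)=\bar x^2$, we obtain

$$\cos\ell t_s=1-s\,\sinh^2\ell\epsilon .\tag{4.12}$$

This family covers only $s<s_*=2g/(1-g)$. At $s_*$ the band reaches the bottom of the spectrum.

For $s>s_*$ the double zero stays at the origin. We take $R=x\tilde R$ with $\tilde R=(1+q)x+2q-(1-q)s$, so that

$$Y=\frac{\tilde R+(1-q)\sqrt{(x-x_-)(x-x_+)}}{2x},\qquad x_\pm=\frac{(1\pm g)s\pm2g}{1\mp g}.$$

The numerator is negative for all $x<x_-$. Hence $Y$ has no zeros and a simple pole at the origin, and $\varrho=1$ on $(0,x_-)$. The conditions (4.3) follow as before. Now $\cos2\ell t_s=\tilde R(\bar x)/2\bar x$, which is

$$\sin^2\ell t_s=\tfrac14(1-g)^2+(1+g)\,s\,\sinh^2\ell\epsilon .\tag{4.13}$$

Equations (4.4), (4.12) and (4.13) prove (1.2). The appearance of a saturated region at $s_*$ is a transition of the Douglas–Kazakov type [17]. It occurs at the time $t_*$ given by

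$$\cos\ell t_*=\frac{1+g}2=\frac{\mathcal H}{\mathcal H+\ell}.\tag{4.14}$$

At $t_*$ the limiting curve and its first derivative are continuous, while the second derivative jumps.

We can now compare with (3.5). At leading order in $\Delta$,

$$\dot C=\dot C_{\rm PM}\,\min\big(1,\;e^{\ell\epsilon}\lambda^3\big),\qquad\frac{\max C}{\max C_{\rm PM}}=\frac{3-g}{4}.\tag{4.15}$$

The proper momentum is exact until the probe crosses the surface $\lambda^3=e^{-\ell\epsilon}$, although the geometry is not AdS. No order of the early-time expansion of (1.2) detects its later failure. Beyond that surface the rate acquires the factor $e^{\ell\epsilon}\lambda^3$, which removes the cusp of (3.5) at the end of space. For small $\ell\epsilon$ the window of validity is $t_*\simeq\sqrt{2\epsilon/\ell}$, a vanishing fraction of the period.

### 4.3 Trajectory with $\theta=0$

Take $J=k$ and $m=0$, so that the probe runs into the singularity. At $p=0$ the spectrum is

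$$E_j^2=4\ell^2(j+1)(j+k+2).$$

For small $\ell\epsilon$ the theorem applies with $\kappa=-1$. The limit of $C/\Delta$ is finite, and it oscillates between zero and a positive maximum with period

$$T=\frac{\pi\,\bar\omega}{\ell\sqrt{\bar\omega^2+\ell^2}} .\tag{4.16}$$

At $|\vec p|=\ell(k+1)$ the probe still reaches the singularity, and we can say more. The measure (2.6) does not depend on $J$. At every finite $\Delta$, the complexity is therefore exactly periodic and identical to that of the other $m=0$ states in (2.6). Its large-$\Delta$ limit is (1.2).

For these probes, then, the divergence of the proper momentum found in [5] does not signal a loss of oscillations. The complexity depends on the geometry only through the two travel times in (3.2), and both are insensitive to that divergence.

### 4.4 Finite dimension and comparison with field theory

We finally consider the states (2.6) at arbitrary $\Delta$, $J$ and $m$. Let $W_j$ be unnormalized weights with sum $Z$. By (4.1),

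$$Z\,C(t)=\sum_{N\ge1}\ \min_{\deg f<N}\ \sum_jW_j\,\big|e^{-iE_jt}-f(E_j)\big|^2 ,$$

so $ZC$ is a nondecreasing function of each $W_j$. This is closely related to the comparison of total and symmetry-resolved complexity in [22].

Put $d=\nu-m>0$ and $W_j=(j+1)_\nu(j+m+1)_\nu\,q^j$. Comparing factor by factor gives $W_j^-\le W_j\le W_j^+$, where

$$W_j^+=(j+1)_{2\nu}\,q^j,\qquad W_j^-=\begin{cases}(j-d+1)_{2\nu}\,q^j,&j\ge d,\\0,&j<d.\end{cases}$$

The weights $W^\pm$ are negative binomial with parameter $2\nu+1$. They differ only by a shift of the energy and by the normalization $Z^-=q^dZ^+$. They therefore share the known $SL(2,\mathbb R)$ complexity [1, 9], which for level spacing $2\ell$ is

$$C_0(t)=(2\Delta-3)\,\frac{\sin^2\ell t}{\sinh^22\ell\epsilon}.\tag{4.17}$$

From $Z^-C_0\le ZC\le Z^+C_0$ and $Z^-\le Z\le Z^+$ we obtain, for all $t$,

$$e^{-4\ell\epsilon(\Delta-2-m)}\,C_0(t)\;\le\;C(t)\;\le\;e^{4\ell\epsilon(\Delta-2-m)}\,C_0(t).\tag{4.18}$$

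The weights $W^+$ also have the same limiting potential as the case $\eta=1$. The theorem then gives $C/\Delta\to2\sin^2\ell t/\sinh^22\ell\epsilon$ for that case, which completes subsection 4.2.

When the cutoff is removed at fixed $\Delta$, (4.18) gives, uniformly in time and for all charges,

$$C(t)=\frac{2\Delta-3}{4\ell^2\epsilon^2}\,\sin^2\ell t\;\Big[1+O(\ell\epsilon\Delta)\Big].\tag{4.19}$$

At large $\Delta$ this agrees with the $\epsilon\to0$ limit of (1.2), which is an independent check of that formula.

Equation (4.19) confirms the shape $\sin^2\ell t$ suggested on the field theory side in [5], and supplies the amplitude. The origin of the frequency is different, however. The lightest state in (2.4) has mass $2\sqrt2\,\ell$, and the frequency $2\ell$ is the spacing of the highly excited levels. At large $\Delta$ the amplitude is half of the one obtained from the proper momentum.

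## 5 Conclusions and future directions

We have computed the Krylov complexity on the Coulomb branch from the full tower of masses and residues. For heavy operators it is given by the Coulomb gas (4.2), whose inputs are the Lorentzian period and the Euclidean fall time of the geodesics as functions of energy. The proper momentum reproduces the period and, for the neutral probe, the entire curve up to the time (4.14). It misses the transition at that time and the amplitude, and its divergence at the singularity has no counterpart in the complexity.

The results have a definite scope.

* They concern Kaluza–Klein states of fixed spatial momentum. These reproduce the radial motion of all the $\theta=\pi/2$ geodesics of [5], but only the large-$L_\phi$ limit of those at $\theta=0$.
* They hold in planar supergravity, and do not include string corrections near the branes.
* The large-$\Delta$ limit is taken at fixed time, so slow dephasing of unequally spaced levels is not described.
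* For $\kappa\neq0$ we have established (4.4) but have not solved the gas in closed form.

The theorem uses only (a)–(c). It would be interesting to verify these properties in the confining backgrounds of [3, 4], and to see whether the proper momentum survives there for a finite time. Strictly local operators have a continuous spectrum and need a separate analysis. Finally, the recurrence coefficients of hypergeometric weights such as (2.6) are governed by Painlevé VI [23], which may give the rounding of the transition at finite $\Delta$.
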